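\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rp}{\mathbb{R}}
\newcommand{\qp}{\mathbb{Q}}
\newcommand{\zp}{\mathbb{Z}}
\newcommand{\kp}{\mathbb{K}}
\newcommand{\kb}{\overline{\mathbb{K}}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\In}{in}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rema}{Remark}

\title[Sparse factorization without lifting]{Rational factorization of sparse polynomials without lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weimann proved that a bivariate polynomial with squarefree exterior facet polynomials can be factored with $\Oc(V^{\omega})$ field operations once these facet polynomials are factored, where $V$ is the area of the Newton polytope. We give a short elementary proof. The logarithmic derivatives of the rational factors are read from the reduced echelon basis of one linear system, written down directly from the input. No lifting and no toric geometry are needed.
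\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this article is to simplify the proof of the main theorem of Weimann's paper \cite{W}, which bounds the cost of bivariate factorization in terms of the Newton polytope. The original argument lifts the factors of the facet polynomials to branches of a curve in a toric surface, and uses sheaf cohomology to decide how the branches recombine. We show that the branches need not be computed. Ruppert's differential equation already forces the residues of a $1$-form to be constant along the components of the curve, and a congruence on each facet forces these constants into the ground field.

\medskip
\noindent
{\bf Main results.} Throughout, $\kp$ is a field of characteristic zero, and \emph{rational} means defined over $\kp$. For a polynomial $h$ in $t=(t_1,t_2)$ and $m\in\zp^2$, we write $h[m]$ for the coefficient of $t^m=t_1^{m_1}t_2^{m_2}$. The support of $h$ is the set of $m$ with $h[m]\ne0$, and its convex hull is the Newton polytope $N_h$.

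Fix $f\in\kp[t_1,t_2]$. An edge $F$ of $N_f$ is an \emph{exterior facet} if its inward normal has a negative coordinate. List the lattice points of $F$ as $a,a+u,\ldots,a+\ell u$ and put, for any polynomial $h$,
$$
h_F(z):=\sum_{k=0}^{\ell}h[a+ku]\,z^k .
$$
The \emph{facet polynomial} $f_F$ has degree $\ell$ and $f_F(0)\neq 0$. Starting from the other end of $F$ only reverses its coefficients and those of its factors. The hypotheses of \cite{W} are:
\begin{itemize}
\item[$(H_1)$] \emph{The points $(0,0)$, $(1,0)$ and $(0,1)$ belong to $N_f$.}
\item[$(H_2)$] \emph{For every exterior facet $F$, the polynomial $f_F$ is squarefree.}
\end{itemize}
Let $\omega>2$ be such that $n\times n$ matrices can be multiplied with $\Oc(n^\omega)$ operations. For number fields, the following statement is \cite[Theorem 1]{W}.

\begin{theo}\label{t1}
Let $f$ satisfy $(H_1)$ and $(H_2)$. From $f$ and the irreducible rational factors of its exterior facet polynomials, the irreducible factorization of $f$ over $\kp$ can be computed deterministically with $\Oc(\Vol(N_f)^{\omega})$ arithmetic operations in $\kp$.
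\end{theo}

The proof rests on the following linear system. Let $L$ be the space of polynomials over $\kp$ with support in $N_f$. It is stable under the commuting derivations $\theta_i:=t_i\,\partial/\partial t_i$. We put $\nabla h:=(\theta_1h,\theta_2h)$; operations on pairs, including divisibility, are componentwise. Let $\Pc$ be the set of pairs $(F,P)$, where $F$ is an exterior facet and $P$ is a monic irreducible factor of $f_F$ in $\kp[z]$. Define $W$ to be the space of all $(\mu,g)$, with $\mu\in\kp^{\Pc}$ and $g=(g_1,g_2)\in L^2$, such that
\begin{align}
& g(0)=0,\qquad \theta_2(g_1/f)=\theta_1(g_2/f), \label{closed}\\
& g_F\equiv \mu_{F,P}\,(\nabla f)_F \pmod{P}\qquad\text{for all }(F,P)\in\Pc. \label{facet}
\end{align}
We order the coordinates so that those of $\mu$ come first. The \emph{reduced echelon basis} of $W$ is the unique basis whose vectors are the rows of a matrix in reduced row echelon form.

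By $(H_1)$ the origin is a vertex of $N_f$, so $f(0)\ne0$. We can thus write
$$
f=f(0)\,q_1\cdots q_s,\qquad q_j \text{ irreducible over }\kp,\quad q_j(0)=1,
$$
and we set $G_j:=(f/q_j)\nabla q_j$.

\begin{theo}\label{t2}
Assume $(H_1)$ and $(H_2)$. Up to order, the reduced echelon basis of $W$ is $(\nu_1,G_1),\ldots,(\nu_s,G_s)$, where $\nu_1,\ldots,\nu_s\in\{0,1\}^{\Pc}$ are the indicator vectors of a partition of $\Pc$ into nonempty sets.
\end{theo}

This leads to an algorithm in three steps.

\medskip
\noindent
{\bf Factorization Algorithm}

\smallskip
\noindent
{\bf Input:} a polynomial $f$ subject to $(H_1)$ and $(H_2)$, and the set $\Pc$.

\noindent
{\bf Output:} the factors $q_1,\ldots,q_s$.

\smallskip
\noindent
{\it Step $1$.} Write down the matrix of \eqref{closed} and \eqref{facet}. Cost: $\Oc(\Vol(N_f)^2)$.

\noindent
{\it Step $2$.} Find the reduced echelon basis of $W$, hence the $G_j$. Cost: $\Oc(\Vol(N_f)^\omega)$.

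\noindent
{\it Step $3$.} Solve each equation $f\,\nabla q_j=q_jG_j$, one coefficient of $q_j$ at a time. Total cost: $\Oc(\Vol(N_f)^2)$.

\medskip
\noindent
{\bf Related results.} Most of the ingredients are known. Our contribution is to couple \eqref{closed} with the congruences \eqref{facet}, which makes lifting unnecessary.

\smallskip
\noindent
{\it Using linear algebra.} The differential equation in \eqref{closed} is due to Ruppert \cite{R}. Gao \cite{G} described its solutions by the logarithmic derivatives of the absolute factors and derived an algorithm that also avoids lifting. To separate the factors, he factors a univariate polynomial attached to a random solution, which Theorem \ref{t1} does not allow. Lemma \ref{l2} below is the constancy of residues that underlies both papers; we include a proof. The idea of attaching one unknown to each univariate factor and finding a partition in an echelon basis comes from recombination algorithms \cite{BHKS,L1,L2,W}. The comparison of a residue with such an unknown appears, after lifting, in \cite{L2} and in \cite[Lemma 7]{W}.

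\smallskip
\noindent
{\it Using Newton polytopes.} Ruppert's equation with supports restricted by a polytope was used by Gao and Rodrigues \cite{GR} for irreducibility modulo $p$, and by Bus\'e and Ch\`eze \cite{BC} for pencils of curves. Factorizations of facet polynomials are the starting point of the lifting methods of \cite{AGL,W0,W}. Faster algorithms were later found by Berthomieu and Lecerf \cite{BL} and by Weimann \cite{W2}; we return to them in Section \ref{s4}.

\medskip
\noindent
{\bf Organization.} Sections \ref{s2} and \ref{s3} contain the proofs of Theorems \ref{t2} and \ref{t1} respectively. Beyond basic algebra, they use only Ostrowski's formula $N_{qq'}=N_q+N_{q'}$, Pick's formula and fast Gaussian elimination. Section \ref{s4} compares the argument with earlier ones, and Section \ref{s5} concludes.

\section{Proof of Theorem \ref{t2}}\label{s2}

We first show that every factor of $f$ is visible on some exterior facet, and that a solution of \eqref{closed} has a constant residue along each absolute factor. The theorem follows by evaluating this constant on the facet.

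\subsection{Notations and preliminary lemmas}

In this subsection, polynomials have coefficients in an algebraic closure $\kb$ of $\kp$. Let $F$ be an exterior facet, with inward normal $\eta$ and with $a,u$ as above. Given $q\neq0$, the terms of $q$ whose exponents minimize $\langle\cdot,\eta\rangle$ add up to $t^bQ(t^u)$, for a unique $b\in\zp^2$ and a unique polynomial $Q(z)$ with $Q(0)\ne0$. Put $\In_F(q):=Q$.

The map $\In_F$ is multiplicative and $\In_F(f)=f_F$. If $h$ has support in $N_f$, then $h_F$ is either zero or $\In_F(h)$ times a power of $z$. Hence, for such an $h$,
\begin{equation}\label{restrict}
q\mid h\quad\Longrightarrow\quad \In_F(q)\mid h_F .
\end{equation}

\begin{lemm}\label{l1}
{\rm (a)} If $F$ is an exterior facet and $f_F(\zeta)=0$, then $(\nabla f)_F(\zeta)\neq(0,0)$.

{\rm (b)} If $q$ is a nonconstant factor of $f$, then $\In_F(q)$ is nonconstant for some exterior facet $F$, and $q$ does not divide $\nabla f$.
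\end{lemm}

\begin{proof}
(a) Since $\nabla t^m=t^m\,m$, we have $(\nabla f)_F=f_F\,a+zf_F'\,u$. Its value at $\zeta$ is $\zeta f_F'(\zeta)\,u$. Here $\zeta\neq0$ because $f_F(0)\ne0$, and $f_F'(\zeta)\ne0$ by $(H_2)$.

(b) As $q(0)\ne0$, the polytope $N_q$ is not a point. The inward normals of its edges (two opposite vectors, if $N_q$ is a segment) have a vanishing positive linear combination. So one of them, say $\eta$, has a negative coordinate. The form $\langle\cdot,\eta\rangle$ attains its minimum along a segment on $N_q$, hence also on $N_f=N_q+N_{f/q}$. The latter segment is an exterior facet $F$, and $\In_F(q)$ is nonconstant. If $q$ divided $\nabla f$, then by \eqref{restrict} both $f_F$ and $(\nabla f)_F$ would vanish at the roots of $\In_F(q)$, contradicting (a).
\end{proof}

\begin{lemm}\label{l2}
Let $g$ satisfy \eqref{closed} and let $q$ be an irreducible factor of $f$ over $\kb$. Then $q$ divides $g-c\,\nabla f$ for some $c\in\kb$.
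\end{lemm}

\begin{proof}
Let $R\subset\kb(t_1,t_2)$ be the ring of fractions with denominator prime to $q$. It is stable under $\theta_1$ and $\theta_2$. By Lemma \ref{l1}(b) and symmetry, we may assume that $q\nmid\theta_1f$. In particular $q^2\nmid f$, so $fR=qR$. Multiplied by $f^2$, the differential equation in \eqref{closed} reads
\begin{equation}\label{cleared}
g_2\,\theta_1f-g_1\,\theta_2f=f\,(\theta_1g_2-\theta_2g_1).
\end{equation}
Thus the elements $\lambda:=g_1/\theta_1f$ and $r:=(\theta_1g_2-\theta_2g_1)/\theta_1f$ of $R$ satisfy
\begin{equation}\label{lambda}
g=\lambda\,\nabla f+(0,fr).
\end{equation}
Substitute \eqref{lambda} into \eqref{closed}. Since $\theta_2(\theta_1f/f)=\theta_1(\theta_2f/f)$, what remains is
$$
D\lambda=f\,\theta_1r,\qquad\text{where } D:=(\theta_1f)\,\theta_2-(\theta_2f)\,\theta_1 .
$$
As $Df=0$, the map $D$ induces a $\kb$-derivation of $R/fR=R/qR$, the function field of the curve $q=0$. This derivation kills the class $c$ of $\lambda$. It is nonzero, because $Dt_2=t_2\,\theta_1f$ is prime to $q$ (recall that $q(0)\ne0$). If $c$ were not in $\kb$, the function field would be algebraic over $\kb(c)$ and, the characteristic being zero, the derivation would vanish identically. So $c\in\kb$, and the lemma follows by reducing \eqref{lambda} modulo $q$.
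\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Let $\Pc_j$ be the set of $(F,P)\in\Pc$ such that $P$ divides $\In_F(q_j)$, and let $\nu_j$ be its indicator vector. Since each $f_F=f(0)\prod_j\In_F(q_j)$ is squarefree, the sets $\Pc_j$ partition $\Pc$. They are nonempty by Lemma \ref{l1}(b). It follows that the $q_j$ are distinct, and that the vectors $(\nu_j,G_j)$, suitably ordered, are in reduced echelon form. We have to show that they lie in $W$ and span it.

\smallskip
\noindent
{\it They lie in $W$.} The pair $G_j$ has support in $N_{f/q_j}+N_{q_j}=N_f$ and vanishes at the origin. It satisfies \eqref{closed} because $G_j/f=\nabla q_j/q_j$. Moreover $\nabla f=G_1+\cdots+G_s$, so that
\begin{equation}\label{idem}
G_j\equiv0 \pmod{q_k}\quad\text{for } j\ne k,\qquad G_k\equiv\nabla f\pmod{q_k}.
\end{equation}
Let $(F,P)\in\Pc_k$. By \eqref{restrict}, we get $(G_j)_F\equiv0$ for $j\neq k$ and $(G_k)_F\equiv(\nabla f)_F$ modulo $P$. These are the congruences \eqref{facet}.

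\smallskip
\noindent
{\it They span $W$.} Let $(\mu,g)\in W$. Fix $j$, and let $q$ be an irreducible factor of $q_j$ over $\kb$. Lemma \ref{l2} gives $c_j\in\kb$ such that $q$ divides $g-c_j\nabla f$. By Lemma \ref{l1}(b), there is an exterior facet $F$ for which $\In_F(q)$ has a root $\zeta$. Let $P$ be the minimal polynomial of $\zeta$ over $\kp$, so that $(F,P)\in\Pc$. Then \eqref{restrict} and \eqref{facet} give
$$
c_j\,(\nabla f)_F(\zeta)=g_F(\zeta)=\mu_{F,P}\,(\nabla f)_F(\zeta).
$$
By Lemma \ref{l1}(a), $c_j=\mu_{F,P}$ belongs to $\kp$. The components of $g-c_j\nabla f$ are therefore rational. They share the factor $q$ with $q_j$, which is irreducible over $\kp$, so $q_j$ divides $g-c_j\nabla f$.

By \eqref{idem}, the pair $g-\sum_jc_jG_j$ is now divisible by every $q_k$, hence by $f$. Its components have degree at most $\deg f$, so they are constant multiples of $f$. They vanish at the origin while $f$ does not, so they are zero. Hence $(\mu-\sum_jc_j\nu_j,\,0)$ lies in $W$, and \eqref{facet} together with Lemma \ref{l1}(a) gives $\mu=\sum_jc_j\nu_j$. \qed

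\begin{rema}
The congruences are what discards the irrational factors. Take $\kp=\qp$ and $f=(1+t_1)^2-2t_2^2$, whose only exterior facet polynomial is $z^2-2$. The pair $g=(-t_1t_2,\,t_2+t_1t_2)$ solves \eqref{closed}, because $f$ splits over $\qp(\sqrt2)$. But $g_F=(-z,z)$ is not a rational multiple of $(\nabla f)_F\equiv(4,-4)$ modulo $z^2-2$.
\end{rema}

\section{The factorization algorithm}\label{s3}

\subsection{Notations and preliminaries}

Put $n:=\Card(N_f\cap\zp^2)$. By Pick's formula, a lattice polygon of area $V>0$ contains between $V$ and $2V+2$ lattice points. So $n\in\Oc(\Vol(N_f))$, and $2N_f$ contains $\Oc(n)$ lattice points. The lattice lengths of the edges of $N_f$ add up to the number of lattice points on its boundary, whence
\begin{equation}\label{count}
s\le\Card(\Pc)\le\sum_{(F,P)\in\Pc}\deg P=\sum_{F}\deg f_F\le n .
\end{equation}
For $m\in N_f$, hypothesis $(H_1)$ provides triangles of areas $m_1/2$ and $m_2/2$ inside $N_f$. The integer scalars used below are therefore in $\Oc(n)$, and their images in $\kp$ can be tabulated with $\Oc(n)$ additions.

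\subsection{Computing the reduced echelon basis}

\begin{prop}\label{p1}
Given $f$ and $\Pc$, the reduced echelon basis of $W$ can be computed with $\Oc(n^\omega)$ operations in $\kp$.
\end{prop}

\begin{proof}
There are $\Card(\Pc)+2n\le3n$ unknowns. By \eqref{cleared}, condition \eqref{closed} consists of $g_1[0]=g_2[0]=0$ and of the $\Oc(n)$ equations
$$
\sum_{m\in N_f\cap\zp^2}f[k-m]\,\Big((k_1-2m_1)\,g_2[m]-(k_2-2m_2)\,g_1[m]\Big)=0,\qquad k\in2N_f\cap\zp^2,
$$
each coefficient of which costs $\Oc(1)$ operations. For $(F,P)\in\Pc$, condition \eqref{facet} consists of $2\deg P$ equations. Their coefficients are those of the remainders modulo $P$ of $1,z,\ldots,z^{\deg f_F}$ and of $(\nabla f)_F$. Successive multiplications by $z$ produce these remainders with $\Oc(n\deg P)$ operations. By \eqref{count}, the whole matrix has $\Oc(n)$ rows and columns and is built with $\Oc(n^2)$ operations.

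The reduced row echelon form of a matrix of this size can be computed deterministically with $\Oc(n^\omega)$ operations \cite[Chapter 2]{S}. One such computation gives a basis of the kernel $W$, and a second one puts this basis in reduced echelon form.
\end{proof}

\subsection{Computing the factors}

We use the classical recurrence that recovers a power series from its logarithmic derivative.

\begin{prop}\label{p2}
Given $f$ and $G_1,\ldots,G_s$, all the factors $q_1,\ldots,q_s$ can be computed with a total of $\Oc(n^2)$ operations in $\kp$.
\end{prop}

\begin{proof}
Let $S_j$ be the support of $q_j$. Each $S_j$ contains the origin, so
$$
S_j\subset S_1+\cdots+S_s\subset N_f\cap\zp^2
$$
by Ostrowski's formula. Let $h_j$ be the sum of the two components of $G_j$. Then $f\cdot(\theta_1+\theta_2)q_j=h_jq_j$ and $h_j(0)=0$. Writing $|m|:=m_1+m_2$ and comparing the coefficients of $t^m$, we find
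$$
|m|\,f(0)\,q_j[m]=\sum_{k\in S_j,\ |k|<|m|}\big(h_j[m-k]-|k|\,f[m-k]\big)\,q_j[k].
$$
Start from $q_j[0]=1$ and visit the other lattice points $m$ of $N_f$ by increasing $|m|$, keeping a list of the nonzero coefficients found so far. The right-hand side involves only that list, so we obtain $q_j$ with $\Oc(n\Card(S_j))$ operations.

It remains to add up these costs. Nonempty finite sets $A,B\subset\zp^2$ satisfy the standard inequality $\Card(A+B)\ge\Card(A)+\Card(B)-1$: in the lexicographic order, the subsets $\min A+B$ and $A+\max B$ have exactly one common point. Hence $\sum_j\Card(S_j)\le n+s-1<2n$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Proposition \ref{p1} computes the reduced echelon basis of $W$. By Theorem \ref{t2}, the pairs $G_1,\ldots,G_s$ can be read from it, and Proposition \ref{p2} turns them into $q_1,\ldots,q_s$. Every step is deterministic, and the total number of operations is $\Oc(n^\omega+n^2)\subset\Oc(\Vol(N_f)^\omega)$. \qed

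\section{Comparison with related results. Improvements}\label{s4}

\subsection{Comparison with lifting algorithms}

The proof in \cite{W} works on a smooth toric surface. It relies on the osculation theorem of \cite{W0}, on logarithmic forms restricted to a nonreduced divisor, on a vanishing theorem for big and nef divisors, and on Ruppert's description of de Rham cohomology. It also needs a cost analysis of Newton iteration in toric charts, and two further linear systems for each factor. None of this is used above. In particular, the intermediate Theorems 2 and 3 of \cite{W}, on extending divisors from the boundary, are bypassed rather than reproved.

Berthomieu and Lecerf \cite{BL} use a monomial transformation to reduce to the dense case, where the lifting and recombination algorithm of \cite{L2} applies. This is faster, but it calls for a univariate factorization along a fiber, which is not among the data of Theorem \ref{t1}.

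Weimann's algorithm in \cite{W2} does start from facet factorizations. It takes $\widetilde{\Oc}(rV)+\Oc(r^{\omega-1}V)$ operations, where $V=\Vol(N_f)$ and $r$ is the lattice length of the lower boundary of $N_f$, and it also applies in positive characteristic. Its proof develops fast arithmetic and Hensel lifting for slope valuations, a recursion on the slopes, and a precision bound for recombination. Our argument needs none of these tools, but it does not give this sharper bound.

\subsection{Using fewer facets}

The restriction to exterior facets plays a role only through Lemma \ref{l1}(b). Any set of edges for which that statement holds will do, and only their facet polynomials need to be squarefree and factored. Suppose for instance that $f$ has no nonconstant factor in $\kp[t_2]$, hence none in $\kb[t_2]$. Then no polytope $N_q$ is a vertical segment, and the proof of Lemma \ref{l1}(b) yields a normal $\eta$ with $\eta_2<0$. So the upper edges of $N_f$ suffice. Up to a reflection, these are the edges used in \cite{W2}.

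\section{Conclusion}\label{s5}

The bound $\Oc(\Vol(N_f)^\omega)$ holds over every field of characteristic zero, and it follows from one linear system and one recurrence. Apart from Gaussian elimination, the algorithm takes quadratic time with naive arithmetic. A faster way to solve the structured system \eqref{closed}--\eqref{facet} would therefore lower the total cost directly.

\end{document}
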